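# A short proof of the Lévy–Itô representation of cut-and-paste processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crane showed that an exchangeable Feller process on $k$-colorings of $\mathbb N$ is described by a unique measure on stochastic matrices and unique single-index flip rates. We prove this by sampling with replacement from a finite system and taking one weak limit. No form of de Finetti's theorem is assumed. The same argument covers discrete time and partition-valued processes, for which the published continuous-time statement needs a correction.

## 1. Introduction

Fix $k\ge2$ and write $[k]=\{1,\dots,k\}$. A *$k$-coloring* is a finite or infinite word $x=x^1x^2\cdots$ with letters in $[k]$. We write $x^{[n]}=x^1\cdots x^n$ and, for any map $\varphi$ into the index set of $x$,
$$x^\varphi=x^{\varphi(1)}x^{\varphi(2)}\cdots.$$
We study time-homogeneous Markov processes $\mathbf X$ on $[k]^{\mathbb N}$ whose transition law has two properties.

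- **(A)** *Exchangeability.* If $\mathbf X$ starts at $x$ and $\sigma$ is a finite permutation of $\mathbb N$, then $\mathbf X^\sigma$ has the law of $\mathbf X$ started at $x^\sigma$.
- **(B)** *Consistency.* Each $\mathbf X^{[n]}$ is a Markov chain on $[k]^n$, with a transition matrix $P_n$ (discrete time) or rate matrix $Q_n$ (continuous time) that does not depend on the initial state.

These are the exchangeable Feller processes of Crane [2]. One process is a *version* of another if they have the same transition law. Let $\mathcal S_k$ be the compact set of $k\times k$ stochastic matrices, and let $I$ be the identity matrix.

### 1.1. Discrete-time characterization

A probability measure $\Sigma$ on $\mathcal S_k$ defines a chain $\mathbf X^*_\Sigma$. At each step a fresh matrix $S$ is drawn from $\Sigma$, and the coordinates then move independently according to $S$.

**Theorem 1.1** ([2, Theorem 1.1]). *If $\mathbf X$ satisfies (A) and (B) in discrete time, then $\mathbf X^*_\Sigma$ is a version of $\mathbf X$ for exactly one probability measure $\Sigma$.*

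### 1.2. Continuous-time characterization

Let $\Sigma$ be a measure on $\mathcal S_k$ and let $\mathbf c=(c_{ii'})_{i\ne i'}$ be nonnegative constants. Call $(\Sigma,\mathbf c)$ *admissible* if
$$\Sigma(\{I\})=0\quad\text{and}\quad\int(1-S_*)\,\Sigma(dS)<\infty,\qquad\text{where } S_*=\min_iS_{ii}.\tag{1.1}$$
In the *cut-and-paste process* $\mathbf X^*_{\Sigma,\mathbf c}$, matrices $S$ arrive at rate $\Sigma(dS)$ and act as above. In addition, each coordinate flips on its own from $i$ to $i'$ at rate $c_{ii'}$. Section 4 recalls the construction. The main theorem is the following Lévy–Itô representation.

**Theorem 1.2** ([2, Theorem 1.3]). *If $\mathbf X$ satisfies (A) and (B) in continuous time, then $\mathbf X^*_{\Sigma,\mathbf c}$ is a version of $\mathbf X$ for exactly one admissible pair $(\Sigma,\mathbf c)$.*

### 1.3. Partition-valued Markov processes

Let $\mathcal Bx$ be the partition into the color classes of $x$. Conditions (A) and (B) also make sense on the space $\mathcal P_{\mathbb N:k}$ of partitions of $\mathbb N$ with at most $k$ blocks.

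A measure on $\mathcal S_k$ is *row–column exchangeable* if it is invariant under separate permutations of rows and columns. We call an admissible pair *homogeneous* if all $c_{ii'}$ equal one constant $c$ and $\Sigma$ is invariant when the *same* permutation is applied to rows and columns. Write $\bar\Sigma$ for the average of $\Sigma$ over column permutations. Write $\Sigma^\circ$ for the restriction of $\bar\Sigma$ to the complement of the permutation matrices. For a homogeneous pair, $\Sigma^\circ$ is row–column exchangeable.

**Theorem 1.3.** *Let $\boldsymbol\Pi$ be an exchangeable, consistent Markov process on $\mathcal P_{\mathbb N:k}$.*

1. *In discrete time, $\mathcal B\mathbf X^*_\Sigma$ is a version of $\boldsymbol\Pi$ for exactly one row–column exchangeable probability measure $\Sigma$.*
2. *In continuous time, $\mathcal B\mathbf X^*_{\Sigma,\mathbf c}$ is a version of $\boldsymbol\Pi$ for some homogeneous pair. The data $(\Sigma^\circ,c)$ determine, and are determined by, the transition law of $\boldsymbol\Pi$.*

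This corresponds to [2, Theorem 1.5], except that there the admissible measure in part 2 is itself claimed to be row–column exchangeable. Remark 5.1 shows that this is possible exactly when $\Sigma^\circ$ is finite, which need not be the case.

### 1.4. Discussion of the proof and earlier work

Crane's proof of Theorem 1.2 resembles Bertoin's analysis of fragmentations [1]. It extends the jump rates to a possibly infinite measure on infinite arrays and applies de Finetti's theorem to shifted restrictions of that measure. It then reassembles the restrictions and classifies the arrays with asymptotic frequency $I$.

González Casanova, Kurt, Nuñez and Pérez [6] obtain the same rates for what they call dice processes, starting from partial exchangeability. In the outline given in their Section 2, they index the rates by matrices of counts, derive a recursion modeled on Pitman's [8], and then establish an integral representation for its solutions.

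We need neither an extension of the rates nor a representation theorem. We start $N$ coordinates in each color and record every possible jump by its empirical transition matrix, weighted by its rate. The moments of this finitely supported measure approximate the jump rates (Lemma 4.1). Its limit away from $I$ is $\Sigma$, and the first moments lost at $I$ are the flip rates (Lemma 4.2).

The ingredients have precedents. Comparing sampling with and without replacement is the method of Diaconis and Freedman [4] for finite exchangeable sequences. Weighting measures before extracting a limit is the device in Khintchine's proof of the Lévy–Khintchine formula [5], and similar limits appear for coalescents in [7]. Reading the dynamics from one reference coloring is Crane's idea [2]. What lets us combine them is that the sampling error is controlled by the jump rate of a *single coordinate*, however large the total rate is.

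Section 2 sets up the sampling, and Sections 3, 4 and 5 prove the three theorems in order. The proof of the main theorem uses only Sections 2 and 4.

## 2. Preliminaries

### 2.1. Notation

For $x,y\in[k]^n$ and $S\in\mathcal S_k$, put
$$p_{xy}(S)=\prod_{j=1}^nS_{x^jy^j},\qquad h(S)=\sum_{i\ne i'}S_{ii'}=\sum_i(1-S_{ii}).$$
Every monomial in the entries of $S$ is some $p_{xy}$. The function $h$ vanishes only at $I$. Since $1-S_*\le h\le k(1-S_*)$, the integrability condition in (1.1) says that $\int h\,d\Sigma<\infty$.

We use two standard facts about a compact subset of Euclidean space.

- **(F1)** A sequence of measures on it with bounded total masses has a weakly convergent subsequence.
- **(F2)** A finite measure on it is determined by its moments, by the Weierstrass approximation theorem.

### 2.2. Exchangeable Markov processes

Let $\varphi:[n]\to[m]$ be injective. Then $w\mapsto w^\varphi$ is a permutation of coordinates followed by a restriction. So (A) and (B) give, for $z\in[k]^m$ and $y\in[k]^n$,
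$$P_m(z,\{w:w^\varphi=y\})=P_n(z^\varphi,y)\tag{2.1}$$
in discrete time, and
$$Q_m(z,\{w:w^\varphi=y\})=Q_n(z^\varphi,y),\qquad y\ne z^\varphi,\tag{2.2}$$
in continuous time. A set in the second argument denotes the sum over its elements.

### 2.3. Sampling with replacement

For each $N$, fix a coloring $z\in[k]^{kN}$ that uses every color $N$ times. To $w\in[k]^{kN}$ attach the stochastic matrix
$$S^w_{ii'}=\frac1N\,\#\{l:z^l=i,\ w^l=i'\}.$$
Given $x\in[k]^n$, choose $\varphi(1),\dots,\varphi(n)$ independently, with $\varphi(j)$ uniform on $\{l:z^l=x^j\}$. Then
$$z^\varphi=x,\qquad\mathbb P\{w^\varphi=y\}=p_{xy}(S^w),\qquad\mathbb P\{\varphi\text{ is not injective}\}\le\frac1N\binom n2.\tag{2.3}$$

## 3. Discrete-time cut-and-paste chains

*Proof of Theorem 1.1.* The restriction of $\mathbf X^*_\Sigma$ to $[n]$ moves from $x$ to $y$ with probability $\int p_{xy}\,d\Sigma$. We must show that exactly one probability measure makes this equal to $P_n(x,y)$ for all $n,x,y$.

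Define the probability measure $\Sigma_N=\sum_wP_{kN}(z,w)\,\delta_{S^w}$. By (2.3),
$$\int p_{xy}\,d\Sigma_N=\mathbb E\,P_{kN}(z,\{w:w^\varphi=y\}).$$
The variable under the expectation lies in $[0,1]$. By (2.1), it equals $P_n(x,y)$ when $\varphi$ is injective. The integral therefore tends to $P_n(x,y)$, and any subsequential limit supplied by (F1) is the required measure. Uniqueness is (F2). ∎

## 4. Continuous-time cut-and-paste processes

We first recall the construction in [2]. An array $M=(M_i^j:i\in[k],\,j\in\mathbb N)$ of colors acts on colorings by $M(x)^j=M^j_{x^j}$. The identity array has $M_i^j=i$. Under $\mu_S$, the entries are independent and $M_i^j$ is distributed as row $i$ of $S$. The array $\kappa^{(j)}_{ii'}$ is the identity array with its entry $M_i^j$ changed to $i'$. For an admissible pair, set
$$\chi=\int\mu_S\,\Sigma(dS)+\sum_{i\ne i'}\sum_{j\ge1}c_{ii'}\,\delta_{\kappa^{(j)}_{ii'}}.$$
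The process $\mathbf X^*_{\Sigma,\mathbf c}$ applies, in time order, the arrays of a Poisson process with intensity $dt\otimes\chi$.

Arrays that act nontrivially on the first $n$ coordinates arrive at rate at most $n(\int h\,d\Sigma+\sum c_{ii'})<\infty$. So the finite restrictions are well-defined, compatible Markov chains. They jump from $x$ to $y\neq x$ at rate $\int p_{xy}\,d\Sigma+\mathbf c(x,y)$, where
$$\mathbf c(x,y)=\begin{cases}c_{ii'}&\text{if $y$ is obtained from $x$ by changing a single $i$ to $i'$},\\0&\text{if $x$ and $y$ differ in two or more places.}\end{cases}$$
The finite restrictions determine the law of a process. Hence $\mathbf X^*_{\Sigma,\mathbf c}$ is a version of $\mathbf X$ if and only if
$$Q_n(x,y)=\int p_{xy}\,d\Sigma+\mathbf c(x,y)\qquad\text{for all $n$ and all $x\ne y$ in $[k]^n$}.\tag{4.1}$$

### 4.1. Lévy–Itô representation

**Lemma 4.1.** *Let $\mathbf X$ satisfy (A) and (B), and put*
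$$\Sigma_N=\sum_{w\ne z}Q_{kN}(z,w)\,\delta_{S^w}.$$
*Then $\int p_{xy}\,d\Sigma_N\to Q_n(x,y)$ for all $x\ne y$ in $[k]^n$.*

*Proof.* By (2.3),
$$\int p_{xy}\,d\Sigma_N=\mathbb E\,Q_{kN}(z,\{w:w^\varphi=y\}).$$
By (2.2), the variable under the expectation equals $Q_n(x,y)$ when $\varphi$ is injective, an event whose probability tends to one. It remains to bound this variable uniformly in $N$ and $\varphi$. Choose $j$ with $x^j\ne y^j$. Then (2.2), applied to the single index $\varphi(j)$, gives
$$0\le Q_{kN}(z,\{w:w^\varphi=y\})\le Q_{kN}(z,\{w:w^{\varphi(j)}=y^j\})=Q_1(x^j,y^j).\qquad∎$$

**Lemma 4.2.** *Let $\Sigma_N$ be any finite measures on $\mathcal S_k$ with $\sup_N\int h\,d\Sigma_N<\infty$. There are an admissible pair $(\Sigma,\mathbf c)$ and a subsequence along which*
$$\int p_{xy}\,d\Sigma_N\to\int p_{xy}\,d\Sigma+\mathbf c(x,y)\qquad\text{for all $n$ and all $x\ne y$ in $[k]^n$}.$$

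*Proof.* By (F1), pass to a subsequence along which $h\Sigma_N$ converges weakly to a finite measure $\Lambda$. We may also assume that each bounded sequence $\int S_{ii'}\,d\Sigma_N$, $i\ne i'$, converges to some $a_{ii'}$. Define
$$\Sigma=h^{-1}\Lambda\ \text{ on }\mathcal S_k\setminus\{I\},\qquad\Sigma(\{I\})=0,\qquad c_{ii'}=a_{ii'}-\int S_{ii'}\,d\Sigma.$$
Then $\Sigma$ satisfies (1.1).

If $f$ is continuous and $|f|\le Ch^2$ for some constant $C$, then $f/h$ extends continuously to $I$ with value $0$. Weak convergence of $h\Sigma_N$ therefore gives
$$\int f\,d\Sigma_N\to\int f\,d\Sigma.\tag{4.2}$$
We apply this three times.

(i) Take $f=S_{ii'}\min(1,mh)$ with $i\neq i'$. Since $f\le S_{ii'}$, we get $\int f\,d\Sigma\le a_{ii'}$. Letting $m\to\infty$ shows that $c_{ii'}\ge0$.

(ii) If $x$ and $y$ differ in two or more places, then $p_{xy}\le h^2$, and (4.2) is the asserted limit.

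(iii) If $y$ is obtained from $x$ by changing a single $i$ to $i'$, then $p_{xy}$ is $S_{ii'}$ times $n-1$ diagonal entries. Each of these lies in $[0,1]$ and is at least $1-h$, so $0\le S_{ii'}-p_{xy}\le(n-1)h^2$. Hence
$$\int p_{xy}\,d\Sigma_N\to a_{ii'}-\int(S_{ii'}-p_{xy})\,d\Sigma=\int p_{xy}\,d\Sigma+c_{ii'}.\qquad∎$$

*Proof of Theorem 1.2.* Take $\Sigma_N$ from Lemma 4.1. The case $n=1$ of that lemma shows that $\int h\,d\Sigma_N\to\sum_{i\ne i'}Q_1(i,i')<\infty$. So Lemma 4.2 applies, and comparing the two limits gives (4.1).

For uniqueness, let $(\Sigma,\mathbf c)$ be any admissible pair satisfying (4.1). The product of $h^2$ with a monomial is a sum of terms $p_{xy}$ in which $x$ and $y$ differ in at least two places. Thus the rates determine every moment of the finite measure $h^2\Sigma$. By (F2) they determine $h^2\Sigma$, and hence $\Sigma$, because $\Sigma(\{I\})=0$. Finally, $c_{ii'}=Q_1(i,i')-\int S_{ii'}\,d\Sigma$. ∎

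## 5. Homogeneous cut-and-paste processes

Now let $P_n$ and $Q_n$ refer to $\boldsymbol\Pi^{[n]}$. All partitions below have at most $k$ blocks. For a partition $\rho$ and any map $\varphi$ into its ground set, define $\rho^\varphi$ by $(\mathcal Bw)^\varphi=\mathcal B(w^\varphi)$. Then (2.1) and (2.2) hold for partitions, for the same reason as before.

Put $p_{x\pi}=\sum_{y:\mathcal By=\pi}p_{xy}$. This function is invariant under column permutations. The projection of a cut-and-paste process has the transition law of $\boldsymbol\Pi$, from every initial coloring, if and only if for all $n,x,\pi$
$$P_n(\mathcal Bx,\pi)=\int p_{x\pi}\,d\Sigma\tag{5.1}$$
in discrete time, or
$$Q_n(\mathcal Bx,\pi)=\int p_{x\pi}\,d\Sigma+\sum_{y:\mathcal By=\pi}\mathbf c(x,y),\qquad\pi\ne\mathcal Bx,\tag{5.2}$$
in continuous time. Indeed, these identities say that $\mathcal B$ intertwines the transition or rate matrices, and an intertwining passes to powers and exponentials.

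Permutations of the colors act transitively on the colorings of a given partition. Hence, for every measure $\Sigma$,
$$\int p_{xy}\,d\bar\Sigma=\frac1{\#\mathcal B^{-1}(\mathcal By)}\int p_{x,\mathcal By}\,d\Sigma.\tag{5.3}$$

*Proof of Theorem 1.3.* For each partition $\rho$ of $[kN]$, choose a coloring $w$ with $\mathcal Bw=\rho$ that maximizes $\prod_iS^w_{ii}$, and put $S^\rho=S^w$. By (2.3), $\mathbb P\{\rho^\varphi=\pi\}=p_{x\pi}(S^\rho)$.

*Discrete time.* Apply the argument of Section 3 to $\sum_\rho P_{kN}(\mathcal Bz,\rho)\,\delta_{S^\rho}$. It yields a probability measure satisfying (5.1). Column permutations preserve (5.1). So do row permutations, since they only recolor $x$. Averaging gives a row–column exchangeable solution. Any such solution equals its column average, so it is unique by (5.3) and (F2).

*Continuous time: existence.* Put $\Sigma_N=\sum_{\rho\ne\mathcal Bz}Q_{kN}(\mathcal Bz,\rho)\,\delta_{S^\rho}$. For $\pi\ne\mathcal Bx$, we claim that
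$$\int p_{x\pi}\,d\Sigma_N=\mathbb E\,Q_{kN}(\mathcal Bz,\{\rho:\rho^\varphi=\pi\})\to Q_n(\mathcal Bx,\pi).\tag{5.4}$$
As in Lemma 4.1, only a uniform bound is needed. Choose $j,j'$ that share a block in exactly one of $\pi$ and $\mathcal Bx$. If $\varphi(j)=\varphi(j')$, the set in (5.4) is empty. Otherwise each of its members differs from $\mathcal Bz$ on the pair $\{\varphi(j),\varphi(j')\}$, so its total rate is at most the larger of the two jump rates of $\boldsymbol\Pi^{[2]}$. This proves (5.4).

To apply Lemma 4.2, let $u=1122\cdots kk$ and $g=\sum_{\pi\ne\mathcal Bu}p_{u\pi}$. With $\gamma$ ranging over permutations of $[k]$,
$$1-g(S)=\sum_\gamma\prod_iS_{i\gamma(i)}^2\le\max_\gamma\prod_iS_{i\gamma(i)},\tag{5.5}$$
because $\sum_\gamma\prod_iS_{i\gamma(i)}\le1$. Recoloring $w$ permutes the columns of $S^w$, so at $S=S^\rho$ the maximum equals $\prod_iS_{ii}\le S_*$. Thus $h\le kg$ on the support of $\Sigma_N$, and $\int h\,d\Sigma_N$ is bounded by (5.4).

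Lemma 4.2 and (5.4) now give an admissible pair satisfying (5.2). Renaming the colors by one permutation, in both indices of $S$ and of $\mathbf c$, preserves admissibility and (5.2). Averaging over these renamings gives a homogeneous pair.

*Continuous time: uniqueness.* Let a homogeneous pair satisfy (5.2). For $\pi\ne\mathcal Bx$, the function $p_{x\pi}$ is column-invariant and vanishes at permutation matrices. We may therefore replace $\Sigma$ by $\Sigma^\circ$ in (5.2), so $(\Sigma^\circ,c)$ determines the rates.

Conversely, $g^2p_{xy}$ is the sum of the terms $p_{x'y'}$ over concatenations $x'=uux$, $y'=vv'y$ with $\mathcal Bv\ne\mathcal Bu$ and $\mathcal Bv'\ne\mathcal Bu$. Every coloring of $\mathcal By'$ differs from $x'$ within both copies of $u$, so flips contribute nothing to the rate from $\mathcal Bx'$ to $\mathcal By'$. By (5.2) and (5.3), $g^2\bar\Sigma$ is finite and its moments are determined by the rates. By (5.5), $g$ vanishes only at permutation matrices, so (F2) determines $\Sigma^\circ$.

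Finally, take $x=11$ and $\pi=\{\{1\},\{2\}\}$ in (5.2). The flip term is $2(k-1)c$, which determines $c$. ∎

**Remark 5.1.** A row–column exchangeable measure satisfying (1.1) is finite, since
$$\Sigma(\mathcal S_k)=\sum_{i}\int S_{1i}\,d\Sigma=k\int S_{12}\,d\Sigma\le k\int h\,d\Sigma.$$
It also charges no permutation matrix, so it equals $\Sigma^\circ$. Conversely, a finite $\Sigma^\circ$ satisfies (1.1) and can replace $\Sigma$ in (5.2). The continuous-time assertion of [2, Theorem 1.5] therefore holds exactly when $\Sigma^\circ$ is finite.

For a counterexample, let $J$ be the matrix with all entries $1/k$. Take $c=0$ and let $\Sigma$ be the image of $\varepsilon^{-1}d\varepsilon$ on $(0,1)$ under $\varepsilon\mapsto(1-\varepsilon)I+\varepsilon J$. Here $h=(k-1)\varepsilon$, so the pair is admissible and homogeneous. By color symmetry, the right side of (5.2) depends on $x$ only through $\mathcal Bx$. The projection is thus an exchangeable, consistent Markov process on $\mathcal P_{\mathbb N:k}$, and its measure $\Sigma^\circ$ is infinite.

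## 6. Concluding remarks

### 6.1. Recovering the characteristics

By uniqueness, every subsequence extracted in the proof of Theorem 1.2 gives the same pair. So (4.2) holds along the full sequence, and $\Sigma$ is the vague limit on $\mathcal S_k\setminus\{I\}$ of the explicit measures of Lemma 4.1.

The proof also explains why flips involve only one index. Flips from $i$ to $i'$ give $\Sigma_N$ an atom of mass $Nc_{ii'}$ at distance of order $1/N$ from $I$. In the limit, such mass is detected by monomials with one off-diagonal factor and by none with two or more.

### 6.2. Projection into the simplex

Asymptotic frequencies play no part in our argument, and we have not revisited the separate results about them in [2, Theorems 1.2, 1.4 and 1.6]. Crane and Lalley [3] study these frequencies without the Feller assumption.
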